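\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\hat{T}}
\newcommand{\F}{\hat{F}}
\newcommand{\h}{\tilde{H}}
\newcommand{\PF}{\mathcal{P}}
\newcommand{\hP}{\hat{\mathcal{P}}}
\newcommand{\K}{\mathcal{K}}

\title{Conditionally Invariant Densities for Towers with Holes:\\
A Short Proof by a Fixed Point on the Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Demers' theorem that an expanding tower with exponential
tails and a small hole has a H\"older conditionally invariant density, which is unique
and bounded below when the tower is transitive. We work on the compact base of the
tower and choose the eigenvalue so that the weighted return operator conserves mass.
Existence then follows from Schauder's theorem, and uniqueness from a maximum
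principle. No Lasota--Yorke inequality, spectral theory or thermodynamic formalism is
used. The same fixed point lemma gives Demers' results for $C^{1+\alpha}$ expanding
interval maps with holes.
\end{abstract}

\section{Introduction}

Pianigiani and Yorke \cite{PY} asked how the surviving orbits of a chaotic system are
distributed when orbits can leak out through a hole. If $\PF$ is the transfer operator
of the leaking system with respect to Lebesgue measure $m$, the natural candidates are
the probability densities $\varphi$ with
\[
  \PF\varphi=\lambda\varphi,\qquad 0<\lambda\le 1 .
\]
We call these \emph{conditionally invariant densities}; the trivial case $\lambda=0$ is
excluded throughout. There are usually a great many of them \cite{DY}, so one looks for
a regular one and asks that it be unique in its regularity class.

Pianigiani and Yorke treated expanding Markov maps by applying Schauder's theorem to
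$f\mapsto \PF f/|\PF f|_1$. Interval maps without a Markov partition were treated by
bounded variation methods in \cite{BC,LM}. Demers \cite{D} brought Young's towers
\cite{Y} into the subject. He proved existence and uniqueness on a tower with a small
hole, and applied this to interval maps whose derivative is only H\"older continuous.

The proofs of the tower theorem known to us all study $\PF$ on a weighted space of
functions on the whole, noncompact, tower. In \cite{D}, two Lasota--Yorke inequalities
are balanced against the loss of mass to produce an invariant compact convex set.
Bruin, Demers and Melbourne \cite{BDM} prove quasi-compactness and then show that the
spectral radius exceeds the essential spectral radius. Demers and Todd \cite{DT}
obtain a spectral gap under the weaker assumption that escape is slower than the decay
of the levels. The spectral proofs also give convergence of the normalized iterates
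of $\PF$, which we do not address. Froyland, Murray and Stancevic \cite{FMS} use the
fixed point method on towers cut off at a finite height.

Our proof makes no norm estimate for $\PF$. An eigenfunction must have the form
$\varphi(x,l)=\lambda^{-l}h(x)$, where $h$ is fixed by the return operator $L_\lambda$
of the base, weighted by $\lambda^{-R}$, with $R$ the return time. We do not study the
spectrum of $L_\lambda$ either. Instead, for each trial density $h$ we define
$\lambda(h)$ by the scalar equation
\begin{equation}\label{eq:scalar}
  \int_{G}\lambda^{-R}\,h\,dm=1,
\end{equation}
where $G$ is the part of the base that returns. The map $h\mapsto L_{\lambda(h)}h$
preserves mass by definition. It preserves the usual distortion bound because the
weight is constant on each branch. So it has a fixed point. The size of the hole
matters only in solving (\ref{eq:scalar}), which is done by the intermediate value
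theorem.

The separate ingredients are not new. The operators $L_\lambda$ come from operator
renewal theory \cite{S}. Weighting an induced system by its return time has been used
for open systems in \cite{DT,DK}, and renewal operators with holes appear in
\cite{BT,Du}. Equation (\ref{eq:scalar}) is the classical tilting of a defective
renewal law \cite[Ch.~XI]{Fe}. A different renewal map is used to find
quasi-stationary distributions in \cite{FKMP}. Our convex set is of the kind used in
\cite{PY}, and the maximum principle is the one familiar from $g$-measures \cite{K}.
What we have not seen elsewhere is the use of (\ref{eq:scalar}) as the normalization
in the fixed point argument.

\subsection{Summary of Results}

\begin{enumerate}
\item[(1)] A tower with exponential tails and a hole of small total measure has a
H\"older conditionally invariant density. If the tower is transitive, this density is
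unique in its class and bounded below (Theorem~\ref{thm:tower}).
\item[(2)] A $C^{1+\alpha}$ expanding interval map with a small hole has a bounded
conditionally invariant density. It has bounded variation if $\alpha=1$, and is
bounded below under a transitivity condition (Theorem~\ref{thm:interval}).
\item[(3)] As the hole closes, these densities converge in $L^1$ to the invariant
density of the closed map (Theorem~\ref{thm:limit}).
\end{enumerate}
Statement (1) is the main theorem of \cite{D}, and its whole proof is
Section~\ref{sec:proof}. Statements (2) and (3) are the two applications in \cite{D}.
No result of that paper is used.

\medskip\noindent
{\bf Remark.} Our bounds on the hole follow from those of \cite{D}, constants included,
with one necessary exception. Read literally, condition (H3) of \cite{D} also admits
holes that fill nearly the whole base. For these the convex set used in \cite{D} is
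empty and the theorem can fail; see Section~\ref{sec:remarks}.

\section{A Conditionally Invariant Density on the Tower}

\subsection{Setting and Hypotheses}

\subsubsection{The tower and its hole}

The base $B$ is a disjoint union of closed unit intervals $B_1,\dots,B_N$. It is
partitioned into countably many intervals $\omega$, each with an integer height
$R_\omega\ge1$, and we put $R=R_\omega$ on $\omega$. Partitions, and identities between
densities, are understood up to null sets. The tower is
\[
  \hat\Delta=\{(x,l): x\in B,\ 0\le l<R(x)\},
\]
with Lebesgue measure $m$ on each level $\hat\Delta_l$. Below the roof the tower map
is $\F(x,l)=(x,l+1)$. It sends the top of the column over $\omega$ bijectively onto a
base interval $B_{k(\omega)}$.

The hole $\h$ is a union of sets $\omega\times\{l\}$, and $\h_l$ is its part on level
$l$. Everything above a piece of the hole is discarded. Removing the hole as well leaves
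the open tower $\Delta$, with levels $\Delta_l$, and $F$ is the restriction of $\F$ to
the points of $\Delta$ that are mapped into $\Delta$. Let $E$ be the union of the
$\omega$ whose columns meet the hole, and let $G=B\setminus E$. Then $mE=m\h$ and
$G\subset\Delta_0$.

For $\omega\subset G$ let $v_\omega:B_{k(\omega)}\to\overline\omega$ be the inverse of
$\F^{R_\omega}|_\omega$. We assume that $v_\omega$ is $C^1$ and that
\begin{equation}\label{eq:branches}
  0<|v_\omega'|\le\gamma^{-1},\qquad
  |v_\omega'(x)|\le\bigl(1+C|x-y|^\alpha\bigr)\,|v_\omega'(y)| ,
\end{equation}
with constants $\gamma>1$, $C>0$ and $0<\alpha\le1$. This follows at once from
properties (a)--(c) in \cite[Section 2.1.2]{D}. As in \cite{D}, we assume
\begin{enumerate}
\item[(H1)] $m\hat\Delta_l\le A\theta^l$ for all $l\ge0$, where $A>0$ and $0<\theta<1$;
\item[(H2)] $(1+C)\gamma^{-\alpha}<1$.
\end{enumerate}
The map $F$ is \emph{transitive on components} if, for all $i$ and $k$, the image of
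$\Delta_0\cap B_i$ under some iterate of $F$ contains $\Delta_0\cap B_k$.

\subsubsection{The class of densities}

Each level of $\Delta$ is divided into \emph{cells}, the elements of the Markov
partition in \cite{D}. All we need is that a cell is an interval lying over one $B_k$
and made up of sets $\omega\times\{l\}$. Fix $\xi>0$ with $e^{-\xi}>\theta$. The class
$X$ consists of the functions $f$ on $\Delta$ for which there is a constant $c$ such
that, for all $l$ and all $p,q$ in a common cell of level $l$,
\[
  |f(p)|\le c\,e^{\xi l},\qquad
  |f(q)-f(p)|\le c\,e^{\xi l}\,|p-q|^\alpha\,|f(p)|\quad\text{if } f(p)\ne0 .
\]
By the second inequality, $f(p)\neq0$ forces $f\ne0$ within a fixed distance of $p$ in
its cell. Thus on each cell $f$ vanishes everywhere or nowhere.

The transfer operator $\PF f(p)=\sum_{Fq=p}f(q)/|F'(q)|$ is given on $\Delta$ by
\begin{equation}\label{eq:P}
\begin{aligned}
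  \PF f(x,l)&=f(x,l-1) && (l\ge1),\\
  \PF f(x,0)&=\sum_{\omega}|v_\omega'(x)|\,f(v_\omega x,R_\omega-1).
\end{aligned}
\end{equation}
Here and below, $\sum_\omega$ runs over those $\omega\subset G$ for which $v_\omega$ is
defined at $x$.

\subsubsection{The size of the hole}\label{sec:size}

Put $a=\max\{e^{-\xi},(1+C)\gamma^{-\alpha}\}<1$ and $b=1+C$. Our condition is
\[
  m\h\le\frac{(1-a)(1-e^{-\xi})}{b}. \tag{H}
\]
In particular (H) holds if $m\h\le(1-a)^2/b$. The conditions in \cite{D} concern the
weighted size
\[
  Q=D\,m\h_0+\sum_{l\ge1}e^{\xi(l-1)}m\h_l,\qquad D=b\int_G e^{\xi(R-1)}\,dm .
\]
Condition (H3$'$) there asks that $\h_0=\emptyset$ and $Q\le(1-a)^2/b$, and clearly
implies (H). Condition (H3) asks that $Q\le(1-a)^2/(4b)$. If it holds and
$m\h_0\le\frac12$, then $D\ge mG\ge1-\frac12-\frac14=\frac14$. Hence $m\h\le4Q$, and (H)
holds again. The proviso $m\h_0\le\frac12$ is tacit in \cite{D}, as we show in
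Section~\ref{sec:remarks}.

\subsubsection{Statement of the theorem}

\begin{theorem}\label{thm:tower}
Assume {\rm(\ref{eq:branches}), (H1), (H2)} and {\rm(H)}. Then $X$ contains a
conditionally invariant density $\varphi$, with eigenvalue
$\lambda\ge1-\frac{b}{1-a}\,m\h$. If $F$ is transitive on components, then $\varphi$ is
the only conditionally invariant density in $X$, and $\inf_\Delta\varphi>0$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:tower}}\label{sec:proof}

For $\lambda>0$ and a function $h\ge0$ on $G$, define a function on $B$ by
\[
  L_\lambda h(x)=\sum_\omega\lambda^{-R_\omega}\,|v_\omega'(x)|\,h(v_\omega x).
\]
A change of variables gives $\int_B L_\lambda h\,dm=\int_G\lambda^{-R}h\,dm$. By
(\ref{eq:P}), the equation $\PF\varphi=\lambda\varphi$ is equivalent to
\begin{equation}\label{eq:reduce}
  \varphi(x,l)=\lambda^{-l}h(x)\ \text{ on }\Delta,\qquad
  \text{where } L_\lambda h=h\ \text{ on }\Delta_0 .
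\end{equation}
There are three steps:
\begin{enumerate}
\item find a solution $(h,\lambda)$ on the base;
\item check that it lifts to an element of $X$;
\item compare two solutions at the extrema of their ratio.
\end{enumerate}

\subsubsection{A fixed point on the base}

Let $\Phi:[0,1]\to[1,\infty)$ be continuous and nondecreasing, with $\Phi(0)=1$. Call
$h:B\to[0,\infty)$ \emph{$\Phi$-regular} if
\[
  h(x)\le\Phi(|x-y|)\,h(y)\qquad\text{whenever $x,y$ lie in the same $B_k$.}
\]
On each $B_k$ such a function is continuous, and is either positive or identically
zero. A series of $\Phi$-regular functions that converges at one point of each $B_k$
converges everywhere, and its sum is $\Phi$-regular.

The next lemma uses only that the $\omega\subset G$ have disjoint interiors, that
$R_\omega\ge1$, and that each $v_\omega:B_{k(\omega)}\to\overline\omega$ is a $C^1$
diffeomorphism. The $B_k$ may have any lengths in $(0,1]$.

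\begin{lemma}\label{lem:fixed}
Suppose that every branch $v=v_\omega$ satisfies
\begin{equation}\label{eq:Phi}
  |v'(x)|\,\Phi(|vx-vy|)\le\Phi(|x-y|)\,|v'(y)| .
\end{equation}
Let $M$ be an upper bound for all $\Phi$-regular probability densities on $B$, and put
$\lambda_0=1-M\,mE$. If $\lambda_0>0$ and $\int_G\lambda_0^{-R}\,dm<\infty$, then
$L_\lambda h=h$ for some $\lambda\in[\lambda_0,1]$ and some $\Phi$-regular probability
density $h$.
\end{lemma}

\begin{proof}
The set $\K$ of $\Phi$-regular probability densities is convex, is closed in $C(B)$,
and contains a constant. Its members satisfy $|h(x)-h(y)|\le M(\Phi(|x-y|)-1)$ on each
$B_k$. By the Arzel\`a--Ascoli theorem $\K$ is compact, so the uniform and $L^1$
topologies agree on it.

Let $h\in\K$. Then $\lambda_0\le\int_Gh\,dm\le1$. The function
$\lambda\mapsto\int_G\lambda^{-R}h\,dm$ is continuous and strictly decreasing on
$[\lambda_0,1]$. It is at most $1$ at $\lambda=1$, and at least $1$ at
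$\lambda=\lambda_0$ because $R\ge1$. So it equals $1$ at exactly one point
$\lambda(h)$. Put
\[
  \Gamma h=L_{\lambda(h)}h .
\]
This function has integral $1$, and by (\ref{eq:Phi}) each term of the series defining
it is $\Phi$-regular. Hence $\Gamma\K\subset\K$.

Suppose $h_n\to h$ in $\K$. By dominated convergence, with majorant
$M\lambda_0^{-R}$, every limit point of $\lambda(h_n)$ solves (\ref{eq:scalar}). Thus
$\lambda(h_n)\to\lambda(h)$, and
\[
  |\Gamma h_n-\Gamma h|_1\le
  \int_G\bigl|\lambda(h_n)^{-R}h_n-\lambda(h)^{-R}h\bigr|\,dm\longrightarrow0 .
\]
So $\Gamma$ is a continuous self-map of a nonempty compact convex subset of a Banach
space. By Schauder's theorem it has a fixed point.
\end{proof}

\subsubsection{Existence}

Take $\Phi(t)=1+Kt^\alpha$ with $K=C/(1-a)$. For $0\le t\le1$,
\[
  (1+Ct^\alpha)(1+K\gamma^{-\alpha}t^\alpha)\le1+(C+aK)t^\alpha=\Phi(t),
\]
so (\ref{eq:branches}) gives (\ref{eq:Phi}). As the $B_k$ have unit length,
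$\Phi$-regular probability densities are bounded by $1+K\le b/(1-a)=:M$. Condition (H)
says that $\lambda_0\ge e^{-\xi}$. Since $e^{-\xi}>\theta$, (H1) gives
$\int_G\lambda_0^{-R}\,dm<\infty$.

Let $(h,\lambda)$ be given by Lemma~\ref{lem:fixed}, and set
$\varphi(x,l)=\lambda^{-l}h(x)$. Then $\PF\varphi=\lambda\varphi$ by
(\ref{eq:reduce}). On a cell of level $l$ we have $\varphi\le Me^{\xi l}$ and
$|\varphi(q)-\varphi(p)|\le K|p-q|^\alpha\varphi(p)$, so $\varphi\in X$. Its integral is
finite by (H1), and is at least $\int_Gh\,dm>0$. Dividing by this integral gives the
required density.

\subsubsection{Positivity and uniqueness}\label{sec:unique}

Assume that $F$ is transitive on components. Since $m\h<1$, the set $\Delta_0$ meets
every $B_k$ in positive measure. Transitivity therefore implies that each $B_k$ is
mapped into each other $B_i$ by some composition of the branches $v_\omega$.

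Let $\varphi\in X$ be any conditionally invariant density, with eigenvalue $\lambda$.
Define $h=L_\lambda(\varphi(\cdot,0))$ on all of $B$, extending $\varphi(\cdot,0)$
continuously to each $\overline\omega$. By (\ref{eq:reduce}), $h$ agrees with
$\varphi(\cdot,0)$ on $\Delta_0$, and in particular is finite there. Each $\omega$ lies
in one cell, so every term of the series for $h$ is $\Psi$-regular, where
$\Psi(t)=(1+Ct^\alpha)(1+ct^\alpha)$ and $c$ comes from the definition of $X$. Thus $h$
is $\Psi$-regular, and $L_\lambda h=h$ everywhere on $B$.

If $h$ vanishes on $B_k$, this equation makes it vanish on $v_\omega B_k$ for each
branch defined on $B_k$, and hence on the whole base interval containing
$v_\omega B_k$. By transitivity we would get $h\equiv0$. So $h>0$ on the compact set
$B$, and
\[
  \varphi(x,l)=\lambda^{-l}h(x)\ge\min_Bh>0 .
\]

Now let $(h_1,\lambda_1)$ and $(h_2,\lambda_2)$ come from two such densities. The ratio
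$u=h_2/h_1$ is continuous and positive on $B$, and
\[
  u(x)=\sum_\omega p_\omega(x)
  \Bigl(\frac{\lambda_1}{\lambda_2}\Bigr)^{R_\omega}u(v_\omega x),
  \qquad
  p_\omega(x)=\frac{\lambda_1^{-R_\omega}|v_\omega'(x)|\,h_1(v_\omega x)}{h_1(x)} .
\]
The weights $p_\omega(x)$ are positive and sum to $1$. Evaluating at a maximum point of
$u$ rules out $\lambda_1<\lambda_2$, and evaluating at a minimum point rules out
$\lambda_1>\lambda_2$. Hence $\lambda_1=\lambda_2$, and $u(x)$ is an average of the
values $u(v_\omega x)$. It follows that every branch sends global maximum points of $u$
to global maximum points, and likewise for minimum points.

By transitivity, some base interval contains both a maximum point and a minimum point.
Among all such pairs lying in a common base interval, compactness gives one at least
distance. A branch defined on that interval maps it to another such pair, and
contracts distances by $\gamma^{-1}$. So the least distance is $0$, and $u$ is constant.
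The two densities are therefore proportional, and hence equal. \qed

\subsection{Remarks on the Hypotheses}\label{sec:remarks}

\noindent
{\bf Remark (omitting (H2)).} The function $\Phi(t)=\exp(Kt^\alpha)$ with
$K=C/(1-\gamma^{-\alpha})$ satisfies (\ref{eq:Phi}) whether or not (H2) holds. The same
proof then works whenever $M\,m\h\le1-e^{-\xi}$, with $M=e^K$, and gives
$\lambda\ge1-M\,m\h$. If $\alpha=1$ we may take $M=1+K$, since $|h'|\le Kh$ and
$\max_{B_k}h\le\int_{B_k}(h+|h'|)\,dm$. Thus for $\alpha=1$ Theorem~\ref{thm:tower}
holds without (H2) and with $a=\max\{e^{-\xi},\gamma^{-1}\}$. This is the variant noted
in \cite{D}.

\medskip\noindent
{\bf Remark (large holes in the base).} Under (H3), the fixed point in \cite{D} is
sought in a set of probability densities satisfying $f\le\frac{2b}{1-a}e^{\xi l}$. If
(H3) holds and $m\h_0>\frac12$, that set is empty. Indeed, summing a geometric series
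in each column gives
\[
  \int_\Delta e^{\xi l}\,dm
  <\frac{1}{1-e^{-\xi}}\Bigl(\frac Db+\sum_{l\ge1}e^{\xi(l-1)}m\h_l\Bigr)
  \le\frac{2Q}{1-a}\le\frac{1-a}{2b}.
\]
The conclusion itself can fail in this case. Let $N=1$, and let $G$ consist of adjacent
intervals $\omega_n$, $n\ge1$, of length $4^{-n}/32$ and height $n$, with affine
branches. Let the rest of the base be the hole. We may take $\alpha=C=1$, $\gamma=4$,
$\theta=\frac14$ and $e^\xi=2$ (and $e^\beta=4$ in property (b) of \cite{D}). Then
$a=\frac12$, $b=2$ and $Q\le D=\frac1{32}$, so (H3) holds. As in
Section~\ref{sec:unique}, a conditionally invariant density in $X$ would equal
$\lambda^{-l}h(x)$, with $h=L_\lambda h$ continuous and positive. The growth bound in
$X$ forces $\lambda\ge\frac12$. But then
\[
  \max h\le\sum_{n\ge1}2^n\,\frac{4^{-n}}{32}\,\max h=\frac{1}{32}\max h ,
\]
which is impossible.

\section{An Application to Expanding Maps with Holes}

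Lemma~\ref{lem:fixed} can be applied to an interval map directly, with the intervals of
monotonicity as the base.

\subsection{Setting and Results}

Let $\T:[0,1]\to[0,1]$ be $C^1$ on each interval $\hat I_i$ of a finite partition, and
suppose that on each of these intervals
\[
  |\T'|\ge\mu>2,\qquad |\T'(x)-\T'(y)|\le\hat C|x-y|^\alpha .
\]
A hole $H$ is a finite union of open intervals with disjoint closures. Put
$I=[0,1]\setminus H$, and let $T^n$ be the restriction of $\T^n$ to
$\bigcap_{i=0}^n\T^{-i}I$. Let $I_1,\dots,I_N$ be the nondegenerate components of the
sets $\hat I_i\setminus H$. Fix $0<\delta\le\min_j mI_j$, so that $N\le1/\delta$. If $\hP$ is
the transfer operator of $\T$, that of the open system is $\PF f=1_I\,\hP f$, for $f$
supported in $I$. Put
\[
  \rho=\sqrt{2/\mu},\qquad
  \kappa=\frac{\hat C}{\mu(\mu^\alpha-1)},\qquad
  C_0=\frac{e^{\kappa\delta^\alpha}}{\delta^2(\mu-2)} .
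\]
Our condition on the hole is
\[
  C_0\,mH\le1-\rho. \tag{A}
\]
Condition (A1) of \cite{D} is $mH\le(1-a)^2\mu\delta^2(1-\rho)/(1+C)$, where now
$\rho\le a<1$ and $C=(e^\kappa-1)(2\delta)^\alpha$. It implies (A), because
$(1-a)^2\mu\le(1-\rho^2)\mu=\mu-2$ and, by convexity, $e^{\kappa\delta^\alpha}\le1+C$.

\begin{theorem}\label{thm:interval}
Under {\rm(A)}, the map $T$ has a bounded conditionally invariant density $\psi$, with
eigenvalue $\lambda\ge1-C_0\,mH$. If $\alpha=1$, then $\psi$ has bounded variation. If
for each $j$ finitely many of the sets $T^nI_j$, $n\ge0$, cover $I$, then $\psi$ is
bounded away from zero on $I$.
\end{theorem}

For a family of holes $H_s$, write $I_j^s$ for the corresponding intervals.

\begin{theorem}\label{thm:limit}
Let $H_t$ satisfy {\rm(A)}, and let $H_s$, $0<s\le t$, be holes such that:
\begin{enumerate}
\item[(1)] $H_s\subset H_t$, $mH_s\le s$, and no component of $H_t$ contains two
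components of $H_s$;
\item[(2)] every endpoint of an $\hat I_i$ that lies in $\overline{H_t}$ lies in all
the sets $\overline{H_s}$;
\item[(3)] for each $j$, the sets $\T^nI_j^t$, $n\ge0$, cover $[0,1]$.
\end{enumerate}
Then every $H_s$ satisfies {\rm(A)}, and $\T$ has exactly one invariant probability
density. The densities $\psi_s$ constructed in Theorem~\ref{thm:interval} converge to it
in $L^1$ as $s\to0$.
\end{theorem}

\noindent
{\bf Remark.} Condition (3) follows from the covering condition in \cite{D}. There the
convergence is proved in $L^1$ for $\alpha=1$, and weakly for $\alpha<1$.

\subsection{Proof of Theorem \ref{thm:interval}}

We define returns to the base $B=\bigsqcup_j\overline{I_j}$, apply
Lemma~\ref{lem:fixed}, and sum the resulting density along excursions.

\subsubsection{Returns to the base}\label{sec:returns}

The stopping rule is that of \cite[Section 3.2.1]{D}. We construct finite families
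$\Omega_n$ of intervals $J$, each mapped by $T^n$ diffeomorphically into a single
$I_j$. Start with $\Omega_0=\{I_1,\dots,I_N\}$. For $J\in\Omega_n$, cut the interval
$\T^{n+1}J$ along $H$ and the $I_j$, and pull the pieces back to $J$. Pieces that land
in $H$ are lost. Each piece that covers a whole $I_j$ becomes an interval
$\omega\subset G$ with $R_\omega=n+1$. At most two end pieces remain, and they go into
$\Omega_{n+1}$.

Thus $\#\Omega_n\le N2^n$. Each $J\in\Omega_n$ has length at most $\mu^{-n}$ and loses
measure at most $\mu^{-n-1}mH$. Writing $W_n=\bigcup\Omega_n$ and $E=B\setminus G$, we
obtain
\begin{equation}\label{eq:tails}
  mW_n\le N\rho^{2n},\qquad
  mE\le\sum_{n\ge0}N2^n\mu^{-n-1}mH\le\frac{mH}{\delta(\mu-2)} .
\end{equation}

If $v$ is any inverse branch of $\T^n$, then $|vx-vy|\le\mu^{-n}|x-y|$, and the chain
rule gives
\begin{equation}\label{eq:dist}
  \log\frac{|v'(x)|}{|v'(y)|}
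  \le\frac{\hat C}{\mu}\sum_{i=1}^n\mu^{-i\alpha}|x-y|^\alpha
  =\kappa(1-\mu^{-n\alpha})|x-y|^\alpha .
\end{equation}
So every such $v$ satisfies (\ref{eq:Phi}) with $\Phi(t)=\exp(\kappa t^\alpha)$.
Integration over an interval of length $\delta$ shows that $\Phi$-regular probability
densities are bounded by $M=e^{\kappa\delta^\alpha}/\delta$. By (\ref{eq:tails}) and
(A),
\[
  \lambda_0\ge1-C_0\,mH\ge\rho,\qquad
  \int_G\lambda_0^{-R}\,dm\le\sum_{n\ge0}\rho^{-n-1}mW_n<\infty .
\]
Let $(h,\lambda)$ be given by Lemma~\ref{lem:fixed}.

\subsubsection{The density and its bounds}

Put $f_n=\lambda^{-n}\hP^n(h1_{W_n})$ and $f=\sum_{n\ge0}f_n$. A point of $W_n$ that is
not lost at time $n+1$ either lies in $W_{n+1}$ or returns at that time. Hence
\[
  \lambda^{-1}\PF f_n=f_{n+1}+L_\lambda\bigl(h1_{\{R=n+1\}}\bigr).
\]
Summing over $n$ and using $L_\lambda h=h=f_0$, we get $\PF f=\lambda f$.

The function $f_n$ is a sum of at most $N2^n$ terms $g=\lambda^{-n}|v'|\,h\circ v$, one
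for each $J\in\Omega_n$, where $v$ is the inverse of $T^n|_J$. Each $g$ is supported on
the interval $T^nJ$ and is at most $M(\rho\mu)^{-n}$. Since $2/(\rho\mu)=\rho$, summing
over all $n$ and $J$ gives
\[
  \sum_g\sup g\le\frac{M}{\delta(1-\rho)}=:S .
\]
Also $\int f\,dm\ge\int h\,dm=1$. So $\psi=f/\int f\,dm$ is a conditionally invariant
density, and $\psi\le S$.

By (\ref{eq:Phi}), each $g$ is $\Phi$-regular on its interval, so that
$|g(x)-g(y)|\le\kappa|x-y|^\alpha\sup g$ there. Extend $g$ by zero to $\mathbb R$, allow
for its two jumps, and sum over $g$. This gives
\begin{equation}\label{eq:translate}
  \int_{\mathbb R}|\psi(x+\tau)-\psi(x)|\,dx\le(\kappa+2)\,S\,|\tau|^\alpha
  \qquad(|\tau|\le1).
\end{equation}
When $\alpha=1$, it also shows that the variation of $\psi$ is at most $(\kappa+2)S$.

Finally, $h$ is bounded below by a positive constant on some $I_j$, so
$\psi\ge\varepsilon>0$ there. For almost every $x\in T^nI_j$,
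\[
  \psi(x)\ge\lambda^n\psi(x)=\PF^n\psi(x)\ge\varepsilon\,(\sup|\T'|)^{-n}.
\]
If finitely many of these sets cover $I$, this is the required lower bound. \qed

\subsection{Proof of Theorem \ref{thm:limit}}

We first check that every $I_j^s$ contains some $I_k^t$. If not, $I_j^s$ lies in the
closure of one component $U$ of $H_t$. Each of its endpoints is a boundary point of
$H_s$ or of some $\hat I_i$, so by (2) both endpoints lie in
$\overline{H_s}\cap\overline U$. By (1) this set is the closure of a single component
of $H_s$. It would then contain $I_j^s$, which is absurd.

Consequently one value of $\delta$ serves for all $s$. Condition (A) holds for every
$H_s$, the bound (\ref{eq:translate}) is uniform in $s$, and $\lambda_s\to1$. By the
Kolmogorov--Riesz criterion, probability densities on $[0,1]$ that satisfy
(\ref{eq:translate}) uniformly form a relatively compact subset of $L^1$. Since
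$\hP\psi_s\ge\lambda_s\psi_s$, any limit point $\psi$ as $s\to0$ is a probability
density with $\hP\psi\ge\psi$. Both sides have integral $1$, so $\hP\psi=\psi$.

It remains to show that $\T$ has only one invariant density, which is a standard
argument. If there were two, the positive and negative parts of their difference $w$
would satisfy $\hP w^\pm\ge w^\pm$, and so would be invariant. The sets $\{w^\pm>0\}$
would then be disjoint, of positive measure, and forward invariant up to null sets. So
it suffices to prove that a forward invariant set $Y$ of positive measure has full
measure.

Run the construction of Section~\ref{sec:returns} with no hole. Then $mE=0$, so almost
every point returns infinitely often. Choose such a point that is also a Lebesgue
density point of $Y$. It lies in arbitrarily short intervals $J$, each mapped
diffeomorphically onto some $\hat I_i$ by an iterate of $\T$, and we may assume that
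$i$ is the same for all of them. By (\ref{eq:dist}) and forward invariance,
\[
  \frac{m(\hat I_i\setminus Y)}{m\hat I_i}
  \le e^\kappa\,\frac{m(J\setminus Y)}{mJ}\longrightarrow0 .
\]
So $Y$ contains $\hat I_i$ up to a null set. For small $s$ this interval contains some
$I_j^s$, and therefore some $I_k^t$. Condition (3) now gives $mY=1$. \qed

\begin{thebibliography}{FKMP}

\bibitem[BC]{BC} H.~van den Bedem and N.~Chernov, \emph{Expanding maps of an interval
with holes}, Ergodic Theory Dynam. Systems {\bf 22} (2002), 637--654.

\bibitem[BT]{BT} C.~Bonanno and S.~N. Tikekar, \emph{On the escape rate for intermittent
maps with holes shrinking around the indifferent fixed point}, arXiv:2601.15908.

\bibitem[BDM]{BDM} H.~Bruin, M.~Demers and I.~Melbourne, \emph{Existence and
convergence properties of physical measures for certain dynamical systems with holes},
Ergodic Theory Dynam. Systems {\bf 30} (2010), 687--728.

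\bibitem[D]{D} M.~F. Demers, \emph{Markov extensions for dynamical systems with holes:
an application to expanding maps of the interval}, Israel J. Math. {\bf 146} (2005),
189--221; arXiv:math/0404255.

\bibitem[DT]{DT} M.~F. Demers and M.~Todd, \emph{Slow and fast escape for open
intermittent maps}, Comm. Math. Phys. {\bf 351} (2017), 775--835.

\bibitem[DY]{DY} M.~F. Demers and L.-S. Young, \emph{Escape rates and conditionally
invariant measures}, Nonlinearity {\bf 19} (2006), 377--397.

\bibitem[DK]{DK} F.~Dreher and M.~Kesseb\"ohmer, \emph{Escape rates for special flows
and their higher order asymptotics}, arXiv:1605.00467.

\bibitem[Du]{Du} J.~Duvall, \emph{Survivor-conditioned renewal laws and observable
bounds for open intermittent maps}, arXiv:2606.27488.

\bibitem[Fe]{Fe} W.~Feller, \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed., Wiley, 1971.

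\bibitem[FKMP]{FKMP} P.~A. Ferrari, H.~Kesten, S.~Mart\'{\i}nez and P.~Picco,
\emph{Existence of quasi-stationary distributions. A renewal dynamical approach},
Ann. Probab. {\bf 23} (1995), 501--521.

\bibitem[FMS]{FMS} G.~Froyland, R.~Murray and O.~Stancevic, \emph{Spectral degeneracy
and escape dynamics for intermittent maps with a hole}, Nonlinearity {\bf 24} (2011),
2435--2463.

\bibitem[K]{K} M.~Keane, \emph{Strongly mixing $g$-measures}, Invent. Math. {\bf 16}
(1972), 309--324.

\bibitem[LM]{LM} C.~Liverani and V.~Maume-Deschamps, \emph{Lasota--Yorke maps with
holes: conditionally invariant probability measures and invariant probability measures
on the survivor set}, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 39} (2003),
385--412.

\bibitem[PY]{PY} G.~Pianigiani and J.~A. Yorke, \emph{Expanding maps on sets which are
almost invariant: decay and chaos}, Trans. Amer. Math. Soc. {\bf 252} (1979), 351--366.

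\bibitem[S]{S} O.~Sarig, \emph{Subexponential decay of correlations}, Invent. Math.
{\bf 150} (2002), 629--653.

\bibitem[Y]{Y} L.-S. Young, \emph{Statistical properties of dynamical systems with some
hyperbolicity}, Ann. of Math. {\bf 147} (1998), 585--650.

\end{thebibliography}

\end{document}
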